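\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}

\title{Analytic satellites and branched coverings:\\ a short proof of J\"oricke's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent J\"oricke found sharp lower bounds for the 4-ball genus of
analytic links that lie close to a smoothly analytic knot. We give a
short proof of her theorem, including all sharpness statements. After
an isotopy of the knot, a single interpolation realizes any given
branched covering of its complex curve by nearby complex curves. The
theorems of Montel and Picard show that the isotopy cannot be avoided.
\end{abstract}

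\noindent {\em Mathematics Subject Classification (2020):}
57K10, 57M12, 32B15, 14H30

\section{Introduction}

Let $K$ be an oriented knot in the 3-sphere and $N(K)$ an open tubular
neighbourhood of it. An oriented link $L\subset N(K)$ is homologous in
$N(K)$ to $n[K]$ for a unique integer $n$, the winding number of $L$.
If $L$ is a knot, then Schubert's inequality \cite{S} states that
$g(L)\ge |n|\,g(K)$ for the Seifert genus. The analogue for the 4-ball
genus fails, as the connected sum of $K$ with its reversed mirror image
shows. J\"oricke \cite{J1} discovered that a bound of this kind does
hold for boundaries of complex curves, provided $N(K)$ is thin.

Write $\B_r\subset\C^2$ for the open ball of radius $r$ about the
origin, $\B=\B_1$, and $\D$ for the unit disc in $\C$. Let $\tilde Y$ be
a closed complex curve in a neighbourhood of $\overline{\B}$ which is
non-singular along $\partial\B$ and transverse to it. Put
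$Y=\tilde Y\cap\overline{\B}$. The oriented link $\partial Y$ is called
{\em analytic}, and {\em smoothly analytic} if $Y$ is non-singular. By
the maximum principle every component of $Y$ has boundary, so $Y$ is
connected if $\partial Y$ is a knot.

The 4-ball genus $g_4(L)$ is the least genus of a smooth compact
oriented surface in $\overline{\B}$ with boundary $L$. The genus of a
disconnected surface is the sum over its components. We use the local
Thom conjecture, proved by Kronheimer and Mrowka \cite[Corollary
1.3]{KM}, in the form given in \cite[\S3]{R2}.

\medskip

{\em If $Y$ is non-singular, then it has the largest Euler
characteristic among smooth compact oriented surfaces in
$\overline{\B}$ that are bounded by $\partial Y$ and have no closed
components.}

\medskip

\noindent (The analytic case follows from the algebraic one by
polynomial approximation.) Joining the components of a surface by tubes
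does not change its genus. Hence
\begin{equation}\label{KM}
g_4(\partial Y)=g(Y)\qquad\mbox{if $Y$ is non-singular and connected.}
\end{equation}

Here is the main theorem of \cite{J1}. Square brackets denote the
integer part.

\begin{thm}[J\"oricke]
Every smoothly analytic knot $K$ has a tubular neighbourhood
$N(K)\subset\partial\B$ in which each analytic link $L$ has winding
number $n\ge0$ and, when $n\ge1$, satisfies the following.
\begin{enumerate}
\item[1.] If $L$ is a knot, then
\begin{equation}\label{knot}
g_4(L)\ge n\,g_4(K)-\Big[\frac{n-1}{2}\Big].
\end{equation}
\item[2.] If $L$ bounds a connected complex curve, then
\begin{equation}\label{link}
g_4(L)\ge n\,g_4(K)-(n-1).
\end{equation}
\end{enumerate}
For $n=1$ the same holds when the curve bounded by $K$ is singular.

Now let $K$ be smoothly analytic with $g_4(K)\ge1$, and let $n\ge1$.
\begin{enumerate}
\item[3.] Every tubular neighbourhood of $K$ contains an analytic link
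of winding number $n$ which bounds a connected complex curve and gives
equality in \eqref{link}.
\item[4.] There is a smoothly analytic knot $K_1$, smoothly isotopic to
$K$, such that every tubular neighbourhood of $K_1$ contains an
analytic knot of winding number $n$ which gives equality in
\eqref{knot}. One cannot always take $K_1=K$.
\end{enumerate}
\end{thm}

The condition $n\ge1$ is not written out in statement 1 of \cite{J1},
but it is needed there; see Example 1.

The proof in \cite{J1} is the only one we know, and we keep several of
its ideas. The lower bounds come from the maximum principle, the
Riemann--Hurwitz formula and \eqref{KM}. The extremal coverings and the
cubic in Section 2 are essentially those of \cite{J1}. We also use the
same two deep results: \eqref{KM}, and the description of analytic
knots as closed braids due to Boileau--Orevkov and Rudolph. The
simplification lies in replacing three parts of the argument.

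First, for even $n$ statement 4 is obtained in \cite{J1} by making an
unbranched covering holomorphic and then inserting a branch point. This
takes braid factorizations, spaces of polynomials and two applications
of Mergelyan's theorem on Riemann surfaces \cite[Proposition 4, Lemma
6]{J1}. For odd $n$ a lighter device is used there: separate the sheets
by a holomorphic function, and shrink the base to avoid the points
where this fails. We observe that the branch points can be put in from
the start, if one also prescribes the derivative of the function at
them. This realizes every branched covering (Proposition 1), with no
computation in a braid group.

Second, the singular case is treated in \cite[Lemma 3, Proposition
$1'$]{J1} by cutting the ball along a Levi-flat hypersurface. We keep
the ball and glue an annulus to a part of the curve bounded by $L$.

Third, the last assertion of statement 4 is deduced in \cite{J1} from a
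bound for the conformal module of 3-braids, which rests on its relation
to entropy \cite{J2}. Obstructions of this kind go back to Gorin and
Lin \cite{GL}. We need only the classical device of applying the
theorems of Montel and Picard to a ratio of differences of roots. This
argument gives no explicit constant, and the theorem asks for none.

No result of \cite{J1} or \cite{J2} is used below. We do not discuss
the description of patterns in \cite[Theorem 2]{J1}.

\section{Examples}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with
one boundary circle. Let $Z\to\Sigma$ be an $n$-sheeted branched
covering, unbranched over $\partial\Sigma$. Suppose $Z$ has $m$
components, $k$ boundary circles and $B$ branch points, counted with
multiplicity. The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\chi(Z)=2m-2g(Z)-k=n(1-2g)-B .
\end{equation}
In Examples 2 and 3 we assume $g\ge1$.

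\bigskip

\noindent{\bf Example 1.} (Winding number zero.)

\smallskip

Take the complex tangent line of $\partial\B$ at a point of $K$ and push
it slightly into the ball. It cuts out an arbitrarily small analytic
unknot, which has $n=0$ and $g_4=0$. The right side of \eqref{knot}
equals $1$ for $n=0$.

\bigskip

\noindent{\bf Example 2.} (Coverings with $n$ boundary circles.)

\smallskip

Since $H_1(\Sigma)\cong\mathbb Z^{2g}$, there is a map
$u:\Sigma\to\C\setminus\{0\}$ of degree one on some loop. The covering
$Z=\{(x,t):t^n=u(x)\}$ is unbranched. It is connected, because this
loop permutes the sheets cyclically. It has $n$ boundary circles,
because $\partial\Sigma$ is homologous to zero. By \eqref{RH},
$g(Z)=ng-(n-1)$.

\bigskip

\noindent{\bf Example 3.} (Coverings with one boundary circle.)

\smallskip

Remove an interior point $c$ from $\Sigma$. The fundamental group
becomes free on generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g,
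\gamma$, where $\gamma$ encircles $c$ and the boundary represents
$[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\,\gamma$. Let this group act
on $\mathbb Z/n$ by
$$
\alpha_1:j\mapsto j+1,\qquad \beta_1:j\mapsto -j,\qquad
\gamma=\begin{cases}{\rm id}&\mbox{for odd $n$},\\
(0\;1)&\mbox{for even $n$},\end{cases}
$$
the other generators acting trivially. Then $[\alpha_1,\beta_1]$ is a
translation by $\pm2$. For odd $n$ this is an $n$-cycle. For even $n$
it has two cycles, the even and the odd residues, and $\gamma$ joins
them. Filling in the points over $c$, we get a branched covering
$Z\to\Sigma$ with $m=k=1$, where $B=0$ for odd $n$ and $B=1$ for even
$n$. By \eqref{RH},
$$
g(Z)=ng-\frac{n-1-B}{2}=ng-\Big[\frac{n-1}{2}\Big].
$$
For $g=1$ this number is familiar from Culler's computation of the
commutator length of $[\alpha_1,\beta_1]^n$ by means of surfaces
\cite{C}.

\bigskip

\noindent{\bf Example 4.} (A cubic in large balls.)

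\smallskip

The curve $E=\{w^2=z^3-1\}$ is a torus with one puncture. Near the
puncture it is parametrized by $(s^{-2},s^{-3}\sqrt{1-s^6})$, so
$|z|^2+|w|^2$ has no critical points there. Hence, for all large $R$,
the set $E(R)=E\cap\overline{\B}_R$ is a torus with one hole and a
deformation retract of $E$. Thus $K^R=R^{-1}\partial E(R)$ is a smoothly
analytic knot, and $g_4(K^R)=1$ by \eqref{KM}. These knots will give
the last assertion of statement 4.

\section{Proof of the lower bounds}

We use two classical properties of open Riemann surfaces. {\em One can
prescribe finite jets of a holomorphic function at the points of any
closed discrete set. Every continuous map to $\C\setminus\{0\}$ is
homotopic to a holomorphic one.} Both follow from the vanishing of
$H^1(\,\cdot\,,\mathcal O)$ and the Weierstrass theorem; see
\cite[\S26]{F}.

Let $K=\partial X$ be an analytic knot, $X=\tilde X\cap\overline{\B}$.
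We may assume that $\tilde X=\{f=0\}$ in a ball, where $f$ is
holomorphic and $df\ne0$ at the non-singular points of $\tilde X$. Put
$X(r)=\tilde X\cap\overline{\B}_r$ and $K(r)=\partial X(r)$. Choose
$0<\eta<\frac14$ so that $\tilde X$ is non-singular along all spheres
with radius in $[1-4\eta,1+\eta]$ and transverse to them. Then
$$
A=\{x\in\tilde X:\ 1-4\eta<|x|<1+\eta\}
$$
is an annulus, and each circle $K(r)\subset A$ represents the generator
$[K]$ of $H_1(A)$. Put $M=\tilde X\cap\B_{1+\eta}$ if $X$ is
non-singular, and $M=A$ otherwise.

On the non-singular part of $\tilde X$ there is a holomorphic map
$V=(V_1,V_2)$ with $f_zV_1+f_wV_2=1$. Indeed, $f_z$ and $f_w$ have no
common zero there, so we can choose $V_2$ by interpolation to make
$V_1=(1-f_wV_2)/f_z$ holomorphic. (On a component where $f_z\equiv0$
take $V=(0,1/f_w)$.) Since $V$ is transverse to $\tilde X$, for small
$\delta>0$ the map
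$$
\Phi(x,t)=x+tV(x)
$$
takes $M\times\delta\D$ biholomorphically onto an open set
$T\subset\C^2$. Denote its inverse by $(\pi,\tau)$. Then $\pi$ is a
holomorphic retraction of $T$ onto $M$. We take $\delta$ so small that
\begin{equation}\label{close}
|\pi(y)-y|<\eta\qquad\mbox{for all }y\in T .
\end{equation}

Put $\B'=\B_{1-3\eta}$. The compact sets
$\{|f|\le a\}\cap\overline{\B}$ shrink to $X$ as $a\to0$. Fix $a>0$ so
that this set lies in $T\cup\B'$, and even in $T$ if $X$ is
non-singular. {\em We take for $N(K)$ any tubular neighbourhood of $K$
contained in $\{|f|<a\}$.}

Let $L=\partial Y\subset N(K)$ be an analytic link of winding number
$n$. We may assume that $Y$ is non-singular. Otherwise replace it by a
nearby level set of a reduced defining function. This moves $L$ by a
small isotopy inside $N(K)$. It also preserves connectedness of $Y$,
because the Milnor fibre of a singular point of a plane curve is
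connected \cite[\S6]{M}.

By the maximum principle $|f|<a$ on $Y$. So $\pi$ is defined on
$Y\setminus\B'$, and on all of $Y$ if $X$ is non-singular. By
\eqref{close} it maps $Y\setminus\B'$ into $A$, with $|\pi|<1-2\eta$ on
$Y\cap\partial\B'$ and $|\pi|>1-\eta$ on $L$. Choose a regular value
$\rho\in(1-2\eta,1-\eta)$ of $|\pi|$ on $Y\setminus\B'$ and put
$$
W=\{y\in Y\setminus\B':\ |\pi(y)|\ge\rho\},\qquad
Y'=\overline{Y\setminus W},\qquad L'=\partial Y' .
$$
Then $W$ and $Y'$ are compact surfaces which meet along $L'$, and
$\partial W=L-L'$.

\begin{lm}{\bf (From links to coverings)}
\begin{enumerate}
\item[(a)] The map $\pi:L'\to K(\rho)$ is an orientation preserving
covering with $n$ sheets. In particular $n\ge0$.
\item[(b)] Every component of $W$ meets $L$.
\item[(c)] If $X$ is non-singular and $n\ge1$, then $\pi:Y'\to X(\rho)$
is an $n$-sheeted holomorphic branched covering, and $\tau$ is
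injective on each of its fibres.
\end{enumerate}
\end{lm}

\noindent{\bf Proof of Lemma 1.} Since $\rho$ is a regular value, the
holomorphic map $\pi|_Y$ has non-zero derivative along $L'$. Near $L'$
it takes $Y'$ to $X(\rho)$. So $\pi:L'\to K(\rho)$ is an orientation
preserving covering, with $d\ge0$ sheets, say. Now $\pi$ maps both $W$
and $N(K)$ into $A$, and it fixes $K$. Therefore
$d[K]=\pi_*[L']=\pi_*[L]=n[K]$ in $H_1(A)$. This proves (a).

On a component of $W$ that misses $L$, the subharmonic function
$|\pi|^2$ would equal $\rho^2$ on the boundary and be larger inside.
This is impossible, which proves (b).

If $X$ is non-singular, then $Y'=\{y\in Y:|\pi(y)|\le\rho\}$ by
\eqref{close}. So $\pi$ maps the interior of $Y'$ properly to the
interior of $X(\rho)$. It is a branched covering, of degree $n$ by (a).
Finally, $(\pi,\tau)$ is injective on $T$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of statements 1 and 2 of Theorem 1.} We have seen
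that $n\ge0$. In both statements $Y$ is connected, so \eqref{KM} gives
\begin{equation}\label{sub}
g_4(L)=g(Y)\ge g(Y').
\end{equation}

{\bf Suppose $X$ is non-singular and $n\ge1$.} The surface $X(\rho)$ is
diffeomorphic to $X$, so its genus is $g=g_4(K)$. Apply \eqref{RH} to
$Y'\to X(\rho)$. Since $m\ge1$, $k\le n$ and $B\ge0$, we get
$g(Y')\ge ng-(n-1)$. This proves \eqref{link}.

Let $L$ be a knot. Then $W$ is connected by Lemma 1(b). It has
$k+1\ge2$ boundary circles, so $\chi(W)\le0$. From
$1-2g(Y)=\chi(Y')+\chi(W)$ and \eqref{RH} we obtain
\begin{equation}\label{exact}
g_4(L)=ng-\frac{n-1}{2}+\frac{B-\chi(W)}{2}\ \ge\ ng-\frac{n-1}{2}.
\end{equation}
Since $g_4(L)$ is an integer, \eqref{knot} follows. We record a
consequence for later use. {\em If $n$ is odd and equality holds in
\eqref{knot}, then $Y'\to X(\rho)$ is unbranched and $\partial Y'$ is
connected.} Indeed, \eqref{exact} then forces $B=0$ and $\chi(W)=0$, so
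that $W$ is an annulus.

{\bf Suppose $X$ is singular and $n=1$.} Both statements now assert
that $g_4(L)\ge g_4(K)$. By Lemma 1(a), near $L'$ the curve $Y$ is a
graph $\{\Phi(x,\varphi(x))\}$ over a neighbourhood of $K(\rho)$ in
$A$. Multiplying by a cut-off function, extend $\varphi$ to a smooth
map $X\setminus\B_\rho\to\delta\D$ which vanishes for $|x|\ge1-\eta$.
Its graph
$$
G=\{\Phi(x,\varphi(x)):\ x\in X\setminus\B_\rho\}
$$
is an annulus joining $L'$ to $K$. By \eqref{close}, $G\setminus K$
lies in $\B\setminus\B'$. We have $|\pi|>\rho$ on $G\setminus L'$ and
$|\pi|\le\rho$ on $Y'\setminus\B'$, so $G\cap Y'=L'$. Thus $Y'\cup G$
is a smooth embedded oriented surface of genus $g(Y')$ bounded by $K$.
Hence $g_4(K)\le g(Y')\le g_4(L)$ by \eqref{sub}. \hfill$\Box$

\section{Realization of branched coverings}

In this section $K=\partial X$ is smoothly analytic. We shall twice use
the stability of regular sublevel sets. Suppose a smooth function on a
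compact surface has $1$ as a regular value and exceeds $1$ on the
boundary. Then a $C^1$-small perturbation has the same properties, and
the set where the function is at most $1$ moves by a small isotopy.

\begin{lm}{\bf (From coverings to links)}
Let $p$ be an $n$-sheeted holomorphic branched covering of a
neighbourhood of $X$ in $\tilde X$, unbranched over $K$. Let $h$ be a
holomorphic function on the covering surface such that $(p,h)$ is an
injective immersion. Then every tubular neighbourhood of $K$ contains
an analytic link of winding number $n$ which bounds a non-singular
curve diffeomorphic to $p^{-1}(X)$.
\end{lm}

\noindent{\bf Proof of Lemma 2.} Take $s>1$ close to $1$ and put
$Z'=p^{-1}(X(s))$. For small $\e>0$ the map $\iota_\e=\Phi(p,\e h)$
embeds $Z'$ holomorphically into $\C^2$. As $\e\to0$, it converges
smoothly to $p$. The function $|p|^2$ has $1$ as a regular value and
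equals $s^2$ on $\partial Z'$. Hence, for small $\e$, the curve
$\iota_\e(Z')$ has its boundary outside $\overline{\B}$, is transverse
to $\partial\B$, and meets $\overline{\B}$ in a surface diffeomorphic
to $p^{-1}(X)$. The boundary of this surface is parametrized by a map
uniformly close to the $n$-sheeted covering $p^{-1}(K)\to K$. So it
lies in the given neighbourhood and has winding number $n$.
\hfill$\Box$

\bigskip

To find a function $h$ we have to move the knot. We use the following
theorem of Boileau and Orevkov \cite{BO} (see \cite{H} for another
proof).

\medskip

{\em Every smoothly analytic link is isotopic to the closure of a
quasipositive braid, that is, of a product of conjugates of the
standard generators.}

\medskip

\noindent We combine it with Rudolph's theorem \cite[\S\S1, 3]{R1}.

\medskip

{\em Every quasipositive closed braid is isotopic to one of the form
$C\cap(\partial D\times\C)$. Here $C=\{P(z,w)=0\}$ is a non-singular
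algebraic curve, $P$ is monic in $w$, and $D\subset\C$ is a smoothly
bounded Jordan domain such that the projection $q:C\to\C$,
$q(z,w)=z$, is unbranched over $\partial D$.}

\medskip

\noindent As usual, $\partial D\times\C$ is identified with the solid
torus $\partial\B\setminus\{z=0\}$. Fix such $C$ and $D$ for the knot
$K$, and put $\Sigma=q^{-1}(\overline D)$. This compact surface has one
boundary circle and no closed components, so it is connected. The next
lemma is the rescaling step of \cite[Lemma 5]{J1}.

\begin{lm}{\bf (Shrinking the base)}
Let $F\subset D$ be a finite set containing the critical values of $q$
in $D$, and let $U\subset D$ be a simply connected domain containing
$F$. Then $K$ is isotopic to a smoothly analytic knot
$K_1=\partial X_1$ whose curve $\tilde X_1$ is biholomorphic to
$q^{-1}(U)$. Under this identification $X_1$ is $\Sigma$ with a
boundary collar removed, and the interior of $X_1$ contains
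$q^{-1}(F)$.
\end{lm}

\noindent{\bf Proof of Lemma 3.} By the Riemann mapping theorem there
are $r>1$ and a conformal map $\psi$ of $U$ onto $r\D$ with
$\psi(F)\subset\D$. Put $D'=\psi^{-1}(\D)$. The map $q$ is unbranched
over the annulus $\overline D\setminus D'$. So the preimage of this
annulus is a collar in $\Sigma$, and the closed braids over
$\partial D'$ and $\partial D$ are isotopic.

For $\e>0$ the map $\kappa_\e(z,w)=(\psi(z),\e w)$ embeds $q^{-1}(U)$
as a closed non-singular curve $\tilde X_1$ in $r\D\times\C$. As
$\e\to0$, the functions $|\kappa_\e|^2$ converge smoothly on compact
sets to $|\psi\circ q|^2$, which has $1$ as a regular value. Hence, for
small $\e$, the curve $\tilde X_1$ is transverse to $\partial\B$, and
$\kappa_\e^{-1}(\overline{\B})$ differs from $q^{-1}(\overline{D'})$ by
a small isotopy. In the coordinates $(\arg z,w/\e)$ on
$\partial\B\setminus\{z=0\}$, the knot $K_1=\tilde X_1\cap\partial\B$
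is $C^1$-close to the closed braid over $\partial D'$. So it is
isotopic to $K$. \hfill$\Box$

\bigskip

Taking $U=D$ and applying \eqref{KM} to $X_1$, we see that $\Sigma$ has
genus $g_4(K)$.

\begin{prop}{\bf (Every branched covering occurs)}
Let $p:Z\to\Sigma$ be any $n$-sheeted topological branched covering,
unbranched over $\partial\Sigma$. Then $K$ is isotopic to a smoothly
analytic knot $K_1$ with the following property. Every tubular
neighbourhood of $K_1$ contains an analytic link of winding number $n$
which bounds a non-singular curve diffeomorphic to $Z$.
\end{prop}

\noindent{\bf Proof of Proposition 1.} Give the interior $Z^\circ$ of
$Z$ the complex structure for which $p$ is holomorphic. Let
$F\subset D$ consist of the finitely many critical values of $q\circ p$
and one regular value. By interpolation choose a holomorphic function
$h$ on $Z^\circ$ which takes distinct values at the points of the
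finite set $(q\circ p)^{-1}(F)$ and has non-zero derivative at each of
them. This set contains all critical points of $p$, so $(p,h)$ is an
immersion.

Let $S$ be the set of points $x\in q^{-1}(D)$ such that $h$ is not
injective on $p^{-1}(x)$. By the choice of $h$ we have
$q(S)\cap F=\emptyset$. Moreover, $S$ lies in the zero set of the
discriminant
$$
\prod_{i\ne j}\big(h(y_i)-h(y_j)\big),
$$
where $y_1,\dots,y_n$ are the points of $p^{-1}(x)$, listed with
multiplicity. This is a holomorphic function of $x$ on the connected
surface $q^{-1}(D)$, and it is non-zero over the regular value in $F$.
So $S$ is closed and discrete. Since $q$ is proper, $q(S)$ is closed
and discrete in $D$.

Draw a simple smooth arc in $D\setminus q(S)$ through all points of
$F$. Let $U\subset D\setminus q(S)$ be a simply connected neighbourhood
of this arc. Over $q^{-1}(U)$ the immersion $(p,h)$ is injective. Lemma
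3 identifies $q^{-1}(U)$ with the curve $\tilde X_1$ of a knot $K_1$
isotopic to $K$, and Lemma 2 applies to $K_1$. The resulting curves are
diffeomorphic to $p^{-1}(X_1)$. This surface is diffeomorphic to $Z$,
because $p$ is unbranched over the collar $\Sigma\setminus X_1$.
\hfill$\Box$

\section{Proof of the sharpness statements}

Let $K=\partial X$ be smoothly analytic with $g=g_4(K)\ge1$.

\bigskip

\noindent{\bf Proof of statement 3 of Theorem 1.} The open Riemann
surface $M$ of Section 3 retracts onto $X$. So the map $u$ of Example 2
can be chosen holomorphic on $M$. Apply Lemma 2 to
$\{(x,t)\in M\times\C:\ t^n=u(x)\}$, with $p=x$ and $h=t$. The
resulting links bound connected non-singular curves of genus
$ng-(n-1)$. By \eqref{KM} they give equality in \eqref{link}.
\hfill$\Box$

\bigskip

\noindent{\bf Proof of statement 4 of Theorem 1.} Apply Proposition 1
to the covering of Example 3. Since $\partial Z$ is connected, the
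resulting links are knots. By \eqref{KM} their 4-ball genus is
$ng-[\frac{n-1}{2}]$, as required.

It remains to show that the isotopy is needed in general. Consider the
knots $K^R$ of Example 4, with neighbourhoods $N(K^R)$ chosen as in
Section 3. We claim that for all large $R$ no analytic knot of winding
number $3$ in $N(K^R)$ gives equality in \eqref{knot}.

Suppose such knots exist for a sequence $R_j\to\infty$. Use Lemma 1(c)
and the remark after \eqref{exact}, and rescale by $R_j$. We obtain
unbranched 3-sheeted holomorphic coverings $Y'_j\to E(\rho_jR_j)$ with
connected boundary, where $\rho_j>\frac12$. Each $Y_j'$ carries a
holomorphic function $\tau_j$ which is injective on the fibres. There
are only finitely many homomorphisms $\pi_1(E)\to\mathcal S_3$. After
passing to a subsequence, all $Y_j'$ are therefore restrictions of one
covering $Z\to E$.

The loop around the puncture of $E$ is a commutator, and its monodromy
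is a 3-cycle. So the monodromy group is non-abelian, and hence is all
of $\mathcal S_3$. Let $\hat Z$ be the space of all orderings
$(y_1,y_2,y_3)$ of the fibres of $Z\to E$. It is a connected 6-sheeted
covering of $E$, so it is a compact Riemann surface with $6/3=2$
punctures. The holomorphic functions
$$
\lambda_j(y_1,y_2,y_3)=
\frac{\tau_j(y_3)-\tau_j(y_1)}{\tau_j(y_2)-\tau_j(y_1)}
$$
are defined on domains which exhaust $\hat Z$, and they omit $0$, $1$
and $\infty$. By Montel's theorem a subsequence converges locally
uniformly to a holomorphic map $\lambda:\hat Z\to\mathbb P^1$.

Exchanging $y_1$ and $y_2$ turns $\lambda$ into $1-\lambda$, and
exchanging $y_2$ and $y_3$ turns it into $1/\lambda$. These two
M\"obius transformations have no common fixed point, so $\lambda$ is
not constant. By Hurwitz's theorem it omits $0$, $1$ and $\infty$. By
the big Picard theorem it extends meromorphically across the two
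punctures. The extension is a non-constant map of a compact Riemann
surface to $\mathbb P^1$, so it takes each of the values $0$, $1$ and
$\infty$. It can do so only at the punctures, and there are just two of
them. This contradiction proves the claim and completes the proof of
Theorem 1. \hfill$\Box$

\begin{thebibliography}{KM}

\bibitem[BO]{BO} M.~Boileau, S.~Orevkov, {\em Quasi-positivit\'e d'une
courbe analytique dans une boule pseudo-convexe}, C.~R. Acad. Sci.
Paris S\'er.~I Math. {\bf 332} (2001), 825--830.

\bibitem[C]{C} M.~Culler, {\em Using surfaces to solve equations in
free groups}, Topology {\bf 20} (1981), 133--145.

\bibitem[F]{F} O.~Forster, {\em Lectures on Riemann Surfaces}, Graduate
Texts in Mathematics 81, Springer, 1981.

\bibitem[GL]{GL} E.~A.~Gorin, V.~Ya.~Lin, {\em Algebraic equations with
continuous coefficients and some problems of the algebraic theory of
braids}, Math. USSR-Sb. {\bf 7} (1969), 569--596.

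\bibitem[H]{H} K.~Hayden, {\em Quasipositive links and Stein surfaces},
Geom. Topol. {\bf 25} (2021), 1441--1477.

\bibitem[J1]{J1} B.~J\"oricke, {\em Analytic knots, satellites and the
4-ball genus}, arXiv:1504.06496.

\bibitem[J2]{J2} B.~J\"oricke, {\em Braids, conformal module and
entropy}, arXiv:1412.7000.

\bibitem[KM]{KM} P.~B.~Kronheimer, T.~S.~Mrowka, {\em Gauge theory for
embedded surfaces, I}, Topology {\bf 32} (1993), 773--826.

\bibitem[M]{M} J.~Milnor, {\em Singular Points of Complex
Hypersurfaces}, Annals of Mathematics Studies 61, Princeton University
Press, 1968.

\bibitem[R1]{R1} L.~Rudolph, {\em Algebraic functions and closed
braids}, Topology {\bf 22} (1983), 191--202.

\bibitem[R2]{R2} L.~Rudolph, {\em Quasipositivity as an obstruction to
sliceness}, Bull. Amer. Math. Soc. {\bf 29} (1993), 51--59.

\bibitem[S]{S} H.~Schubert, {\em Knoten und Vollringe}, Acta Math.
{\bf 90} (1953), 131--286.

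\end{thebibliography}

\end{document}
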